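\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\usepackage{hyperref}

{\theorembodyfont{\itshape}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Condition}{Condition}}
{\theorembodyfont{\rmfamily}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}}

\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Equilibrium states and invariant measures for contractive Markov systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A short proof is given of I. Werner's theorem on the asymptotic states, the invariant measures and the coding map of a countable, contractive, uniformly continuous Markov system on a complete metric space. It is shown that the position of a stationary walk of the system is the image of its past under the coding map. This identifies the equilibrium states with the invariant measures, with no assumption of continuity or non-degeneracy. The asymptotic states are then recognized as the equilibrium states of a Feller system on the disjoint union of the closures of the vertex sets, and their existence is obtained by the Krylov--Bogolyubov argument.
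\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{W}, which is Theorem 5 in the arXiv version, whose numbering we use, and Theorem 3.27 in the journal. The theorem deals with random iterations of countably many maps, chosen with place-dependent probabilities, which are uniformly continuous and contract on average on each atom of a Borel partition. It provides an {\it asymptotic state} on the code space, relates the invariant measures to such states through a {\it coding map}, and shows that this map is locally H\"older continuous on sets of large measure.

For open partitions, invariant measures were obtained by I. Werner \cite{W1} in a locally compact setting, following M. Barnsley et al. \cite{BDEG}, and by K. Horbacz and T. Szarek \cite{HS} on Polish spaces. J. Jaroszewska \cite{J} treated finitely many contractions with merely continuous probabilities. When the Markov operator is Feller and closed balls are compact, a moment bound and the Krylov--Bogolyubov argument suffice; see \cite{OS} for a recent instance. Neither property is assumed in \cite{W}, and there may be no invariant measure at all (Example \ref{ex}).

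The proof in \cite{W}, the only one known to us, takes a limit of measures on a compactified code space. It then has to show that the limit gives no mass to the added symbol, that it is carried by paths, and that the coding map converges. Its longest part computes the conditional probabilities of the limit by means of remainder measures, moduli of continuity and martingale convergence. The approximation is carried out a second time for the lift of an invariant measure, and a third time to recover the measure from its lift.

We construct a stationary Markov chain first and obtain the measure on the code space as the law of its symbols. Two observations make this possible.

(a) The position of a stationary chain is almost surely {\it equal} to the value of the coding map at its past symbols. The formula for the conditional probabilities is then just the transition rule of the chain, and nothing has to be approximated (Proposition \ref{bij}).

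(b) If the closures of the atoms are made disjoint, the system becomes Feller, and its equilibrium states are, by definition, the asymptotic states of the original system (Lemma \ref{sep}). So it is enough to find an invariant measure of a Feller operator, which takes one tightness estimate (Lemma \ref{tight}).

The compactification and all three approximations disappear. The conclusion also becomes stronger: the bijection between equilibrium states and invariant measures, proved in Corollary 1 of \cite{W} for non-degenerate systems, holds without that assumption.

No result of \cite{W} is assumed, but several ingredients come from there or from elsewhere. Lemma \ref{est} is a form of Lemmas 13 and 14 of \cite{W}. The second half of the proof of Proposition \ref{bij} corresponds to Proposition 1 and Lemma 4 (i) there (see also \cite{W3}), and the normalization of the extended probabilities is Lemma 10 there. The argument for H\"older continuity is that of \cite{W2} and \cite{W}, with other thresholds. Remark 3 of \cite{W} reports a referee's suggestion, made without proof, to shorten the argument by tightness, the Borel--Cantelli lemma and Radon--Nikodym derivatives; we follow it as far as tightness is concerned. Observation (a) is a place-dependent version of the backward iteration principle, see \cite{DF}. Observation (b) is modelled on the doubling of discontinuity points of interval maps, see e.g. \cite{HK}. Proving tightness by means of small neighbourhoods of finite sets is standard, and is familiar in this subject from the work of T. Szarek \cite{Sz}.

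Section 2 fixes the terminology, Section 3 contains the theorem and its proof, and Section 4 gives a consequence and an example.

\section{Definitions and notation}

Let $(K,d)$ be a complete metric space, not necessarily separable, and $P(K)$ the set of its Borel probability measures. We write $\N=\{1,2,\dots\}$, and $f(\nu)$ for the image of a measure $\nu$ under a map $f$.

A (countable) {\it Markov system} $\M=(K_{i(e)},w_e,p_e)_{e\in E}$ consists of an at most countable partition $(K_j)_{j\in N}$ of $K$ into non-empty Borel {\it vertex sets}, an at most countable set $E$ of {\it edges} with maps $i,t:E\to N$, and Borel maps $w_e:K_{i(e)}\to K_{t(e)}$ and $p_e:K_{i(e)}\to[0,1]$ such that $\sum_{i(e)=j}p_e=1$ on $K_j$. Outside $K_{i(e)}$ we let $p_e$ be zero and $w_e$ constant. Set
\[Uf:=\sum_{e\in E}p_e\,f\circ w_e,\qquad \int f\,dU^*\nu:=\int Uf\,d\nu,\]
and let $P(\M):=\{\mu\in P(K)\mid U^*\mu=\mu\}$ be the set of {\it invariant measures}. The system is {\it uniformly continuous} if $w_e$ and $p_e$ are uniformly continuous on $K_{i(e)}$ for each $e$. It is {\it contractive} with rate $0<a<1$ if
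\begin{equation}\label{con}
\sum_{i(e)=j}p_e(x)\,d(w_ex,w_ey)\le a\,d(x,y)\quad\mbox{for all }x,y\in K_j,\ j\in N.
\end{equation}
Fix points $x_j\in K_j$, put $L(x):=d(x,x_j)$ for $x\in K_j$, and set
\begin{equation}\label{b}
b:=\sup_{j\in N}\sup_{x\in K_j}\sum_{i(e)=j}p_e(x)\,d(w_ex_j,x_{t(e)}).
\end{equation}

A word $u=(e_1,\dots,e_l)$ is a {\it path} if $t(e_k)=i(e_{k+1})$ for $1\le k<l$. Set
\begin{align*}
p_u(x)&:=p_{e_1}(x)\,p_{e_2}(w_{e_1}x)\cdots p_{e_l}(w_{e_{l-1}}\circ\dots\circ w_{e_1}x),\\
y(u)&:=w_{e_l}\circ\dots\circ w_{e_1}(x_{i(e_1)}).
\end{align*}
Let $P_x$ be the probability measure on $E^\N$ which gives mass $p_u(x)$ to the set ${}_1[u]^+$ of sequences beginning with $u$.

The {\it path space} is $\Sigma_G:=\{\sigma\in E^\Z\mid t(\sigma_n)=i(\sigma_{n+1})\mbox{ for all }n\}$. Its metric is $d'(\sigma,\sigma'):=2^{-l}$, where $l\ge0$ is maximal such that $\sigma_n=\sigma'_n$ for $|n|<l$. Let $S$ be the shift, $(S\sigma)_n=\sigma_{n+1}$, and $P_S(\Sigma_G)$ the set of $S$-invariant Borel probability measures. Let $\F$ be the $\sigma$-algebra generated by $(\sigma_n)_{n\le0}$, and write
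\[{}_m[u]:=\{\sigma\mid(\sigma_m,\dots,\sigma_{m+l-1})=u\},\qquad T_j:=\{\sigma\mid t(\sigma_0)=j\}.\]
For $\mu\in P(\M)$, the measure $\Phi(\mu)\in P_S(\Sigma_G)$ is defined by $\Phi(\mu)({}_m[u])=\int p_u\,d\mu$ for all $m$ and $u$.

Put $Y_l(\sigma):=y(\sigma_{-l+1},\dots,\sigma_0)\in K_{t(\sigma_0)}$, and let $D$ be the set of those $\sigma\in\Sigma_G$ for which $(Y_l(\sigma))_{l\in\N}$ converges. The {\it coding map} is $F:=\lim_lY_l$ on $D$ and $F(\sigma):=x_{t(\sigma_0)}$ off $D$. As each $Y_l$ takes countably many values and $K$ is complete, $D$ and $F$ are $\F$-measurable. The set of {\it equilibrium states} is
\[E(\M):=\{\Lambda\in P_S(\Sigma_G)\mid\Lambda(D)=1,\ \Lambda({}_1[e]\,|\,\F)=p_e\circ F\mbox{ a.e. for all }e\}.\]
If $\M$ is uniformly continuous, there are continuous extensions $\bar w_e:\bar K_{i(e)}\to\bar K_{t(e)}$ and $\bar p_e:\bar K_{i(e)}\to[0,1]$ to the closures; put $\bar p_e:=0$ elsewhere. The set $\tilde E(\M)$ of {\it asymptotic states} is defined like $E(\M)$, with $p_e\circ F$ replaced by $(\bar p_e\circ F)1_{T_{i(e)}}$.

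In \cite{W} all these measures are regarded as measures on $(E\cup\{\infty\})^\Z$. They are carried by its Borel subset $\Sigma_G$, so this makes no difference.

Besides elementary measure theory, we use two textbook theorems.

{\it Two-sided extension} (\cite{Ka}, Lemma 10.2). For every stationary sequence $(\xi_n)_{n\in\N}$ with values in a Polish space there is a stationary sequence indexed by $\Z$ whose restriction to $\N$ has the same law.

{\it Prokhorov's theorem} (\cite{Bi}, Theorem 5.1). A uniformly tight sequence of Borel probability measures on a metric space has a subsequence which converges weakly to a Borel probability measure.

\section{Results}

Throughout this section, $\M$ is a contractive Markov system with rate $a$ and $b<\infty$, and $\beta:=b/(1-a)$.

\subsection{Equilibrium states}

No continuity is assumed in this subsection.

\begin{Definition}
A {\it walk} of $\M$ is a sequence of random points $Z_n\in K$ and random edges $\sigma_{n+1}\in E$, indexed by $n\ge0$ or by $n\in\Z$, such that almost surely
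\begin{equation}\label{walk}
\PP(\sigma_{n+1}=e\,|\,\G_n)=p_e(Z_n)\quad\mbox{and}\quad Z_{n+1}=w_{\sigma_{n+1}}(Z_n)
\end{equation}
for all $n$ and $e$. Here $\G_n$ is generated by the $Z_k$ and $\sigma_k$ with $k\le n$.
\end{Definition}

The measure $\nu(dx)P_x(d\sigma)$ on $K\times E^\N$ gives a one-sided walk in which $Z_0=x$ has any prescribed law $\nu$. In every walk, $Z_n\in K_{i(\sigma_{n+1})}$ and $Z_{n+1}\in K_{t(\sigma_{n+1})}$ almost surely, so the edges form a path. If $Z_n$ has law $\nu$, then, by \eqref{walk}, $Z_{n+1}$ has law $U^*\nu$ and
\begin{equation}\label{law}
\PP\big((\sigma_{n+1},\dots,\sigma_{n+l})=u\big)=\int p_u\,d\nu .
\end{equation}

\begin{Lemma}\label{est}
(i) For every walk, every $n$ and every $l\in\N$,
\[\EE\,d\big(Z_{n+l},\,y(\sigma_{n+1},\dots,\sigma_{n+l})\big)\le a^l\,\EE L(Z_n).\]
(ii) $U^nL\le a^nL+\beta$ for all $n\ge0$, and $\int L\,d\mu\le\beta$ for all $\mu\in P(\M)$.
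\end{Lemma}
{\it Proof.} (i) Let $Z'_n:=x_j$ on $\{Z_n\in K_j\}$, and $Z'_{k+1}:=w_{\sigma_{k+1}}(Z'_k)$ for $k\ge n$. Then $Z'_k$ is $\G_k$-measurable, takes countably many values, and almost surely lies in the same vertex set as $Z_k$. By \eqref{walk} and \eqref{con},
\[\EE\big(d(Z_{k+1},Z'_{k+1})\,|\,\G_k\big)=\sum_ep_e(Z_k)\,d(w_eZ_k,w_eZ'_k)\le a\,d(Z_k,Z'_k).\]
It remains to note that $d(Z_n,Z'_n)=L(Z_n)$ and $Z'_{n+l}=y(\sigma_{n+1},\dots,\sigma_{n+l})$ almost surely.

(ii) If $x\in K_j$ and $i(e)=j$, then $L(w_ex)\le d(w_ex,w_ex_j)+d(w_ex_j,x_{t(e)})$. Hence $UL\le aL+b$, and the first claim follows by iteration. For $r>0$, invariance gives
\[\int\min(L,r)\,d\mu=\int U^n\min(L,r)\,d\mu\le\int\min(a^nL+\beta,r)\,d\mu.\]
Let $n\to\infty$ and then $r\to\infty$.
\hfill$\Box$

\begin{Proposition}\label{bij}
$\Phi$ is a bijection from $P(\M)$ onto $E(\M)$ with inverse $\Lambda\mapsto F(\Lambda)$. Every $\Lambda\in E(\M)$ satisfies
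\begin{equation}\label{key}
F(\sigma)\in K_{t(\sigma_0)}\ \ \Lambda\mbox{-a.e.}\qquad\mbox{and}\qquad\int d(F,Y_l)\,d\Lambda\le\beta a^l\ \mbox{ for all }l\in\N.
\end{equation}
\end{Proposition}
{\it Proof.} Let $\mu\in P(\M)$, and take the one-sided walk with initial law $\mu$. Every $Z_n$ has law $\mu$, so $(\sigma_n,Z_n)_{n\in\N}$ is stationary. Let $K'$ be the closure of the countable set $\{y(u)\mid u\mbox{ is a path}\}$. By Lemma \ref{est}, $\int\dist(x,K')\,d\mu(x)\le\beta a^l$ for all $l$, so $\mu(K')=1$. Thus the sequence almost surely takes its values in the Polish space $E\times K'$, and it has a two-sided extension. The extension is again a walk, because \eqref{walk} is a property of the finite-dimensional distributions. By \eqref{law}, its edge sequence $\sigma$ has law $\Phi(\mu)$.

Lemma \ref{est} with $n=-l$ gives
\[\EE\,d(Z_0,Y_l(\sigma))\le\beta a^l.\]
Hence $\sum_ld(Z_0,Y_l(\sigma))$ is almost surely finite, and therefore
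\[\sigma\in D\quad\mbox{and}\quad F(\sigma)=Z_0\quad\mbox{almost surely}.\]
This proves $F(\Phi(\mu))=\mu$, and also \eqref{key} for $\Lambda=\Phi(\mu)$. Moreover, \eqref{walk} now reads $\PP(\sigma_1=e\,|\,\G_0)=p_e(F(\sigma))$. The right-hand side depends only on $(\sigma_n)_{n\le0}$, so $\Phi(\mu)\in E(\M)$.

It remains to show that $\Phi$ is onto. Let $\Lambda\in E(\M)$, and put $Z_n:=F\circ S^n$ on the probability space $(\Sigma_G,\Lambda)$. Then $\G_0=\F$, so the first relation in \eqref{walk} holds for $n=0$. In particular, almost surely $p_{\sigma_1}(Z_0)>0$, so that $Z_0$ lies in $K_{i(\sigma_1)}$, as does every $Y_l$. Since $Y_{l+1}\circ S=w_{\sigma_1}(Y_l)$, \eqref{con} gives
\[p_{\sigma_1}(Z_0)\,d\big(w_{\sigma_1}(Z_0),Y_{l+1}\circ S\big)\le a\,d(Z_0,Y_l)\longrightarrow0 .\]
Thus $Z_1=w_{\sigma_1}(Z_0)$ almost surely. By shift invariance, \eqref{walk} holds for all $n$, and all $Z_n$ have the same law $\mu:=F(\Lambda)$. Hence $U^*\mu=\mu$, and $\Lambda=\Phi(\mu)$ by \eqref{law}.
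\hfill$\Box$

\subsection{Separation of the vertex sets}

\begin{Definition}
Following \cite{W}, we say that $\M$ has a {\it dominating Markov chain} if
\begin{equation}\label{dom}
\sum_{i(e)=j}\ \sup_{x\in K_j}p_e(x)<\infty\quad\mbox{for all }j\in N.
\end{equation}
\end{Definition}

\begin{Definition}
Let $\M$ be uniformly continuous. Set $\hat K_j:=\{j\}\times\bar K_j$, and give $\hat K:=\bigcup_j\hat K_j$ the metric $\hat d((j,x),(j',x')):=d(x,x')+1_{\{j\ne j'\}}$. Then $\hat K$ is complete, and each $\hat K_j$ is open and closed. For $(j,x)\in\hat K_{i(e)}$, set
\[\hat w_e(j,x):=(t(e),\bar w_ex),\qquad\hat p_e(j,x):=\bar p_e(x).\]
Let $\hat\M:=(\hat K_{i(e)},\hat w_e,\hat p_e)_{e\in E}$, with the points $\hat x_j:=(j,x_j)$. Objects associated with $\hat\M$ carry a hat.
\end{Definition}

\begin{Lemma}\label{sep}
Suppose $\M$ is uniformly continuous and satisfies \eqref{dom}.\\
(i) $\hat\M$ is a contractive Markov system with the same $a$ and $b$, it satisfies \eqref{dom}, and $\hat Uf$ is continuous for every bounded continuous $f$.\\
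(ii) $E(\hat\M)=\tilde E(\M)$.
\end{Lemma}
{\it Proof.} (i) Passing to the closures does not change the suprema in \eqref{dom}. Hence, for bounded continuous $f$, the series
\[\hat Uf(j,x)=\sum_{i(e)=j}\bar p_e(x)f(t(e),\bar w_ex)\]
converges uniformly in $x\in\bar K_j$, and its sum is continuous. For $f=1$ the sum equals $1$ on $K_j$, and so on $\bar K_j$. Thus $\hat\M$ is a Markov system. The bounds given by \eqref{con} and \eqref{b} extend to the closures by continuity for every finite partial sum, and hence for the full sums.

(ii) The two systems have the same path space, and $\hat Y_l(\sigma)=(t(\sigma_0),Y_l(\sigma))$. Therefore $\hat D=D$, $\hat F(\sigma)=(t(\sigma_0),F(\sigma))$ and $\hat p_e\circ\hat F=(\bar p_e\circ F)1_{T_{i(e)}}$. So the two definitions coincide.
\hfill$\Box$

\subsection{Recurrence and tightness}

For $z\in K$ and $n\in\N$, set
\[\nu^z_n:=\frac1n\sum_{k=1}^n{U^*}^k\delta_z\qquad\mbox{and}\qquad\alpha^z_n(\{j\}):=\nu^z_n(K_j)\quad(j\in N).\]
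The following is Condition 2 of \cite{W}, for the point $z$.

\begin{Condition}\label{rec}
For every $\epsilon>0$ there is a finite $V\subset N$ with $\alpha^z_n(N\setminus V)<\epsilon$ for all $n\in\N$.
\end{Condition}

The point of the next lemma is that the last $l$ edges of a walk determine its position up to a small error, and that most of the time they belong to a fixed finite set.

\begin{Lemma}\label{tight}
Suppose \eqref{dom} holds, and Condition \ref{rec} holds for $z$. Then $(\nu^z_n)_{n\in\N}$ is uniformly tight.
\end{Lemma}
{\it Proof.} It suffices to find, for every $\epsilon>0$, a finite set $A_\epsilon\subset K$ such that
\begin{equation}\label{net}
\nu^z_n\{x\mid\dist(x,A_\epsilon)>\epsilon\}\le4\epsilon\quad\mbox{for all }n\in\N.
\end{equation}
Indeed, let $\delta>0$ and $\epsilon_m:=2^{-m}\delta$. The set $\bigcap_{m\in\N}\{x\mid\dist(x,A_{\epsilon_m})\le\epsilon_m\}$ is closed and totally bounded, hence compact, and its complement has measure at most $4\delta$ under every $\nu^z_n$.

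Choose $l$ with $a^l(L(z)+\beta)\le\epsilon^2$, and a finite $V\subset N$ with $\alpha^z_n(N\setminus V)\le\epsilon/l$ for all $n$. By \eqref{dom}, there is a finite $H\subset E$ such that $q:=\sum_{e\notin H}p_e\le\epsilon/l$ on $\bigcup_{j\in V}K_j$. As $q\le1$, we have $\int q\,d\nu^z_n\le2\epsilon/l$ for all $n$. Let $A_\epsilon:=\{y(u)\mid u\in H^l\}$, and take the walk with $Z_0=z$. For $k>l$, Lemma \ref{est} and Markov's inequality give
\begin{align*}
\PP(\dist(Z_k,A_\epsilon)>\epsilon)
&\le\PP\big(d(Z_k,y(\sigma_{k-l+1},\dots,\sigma_k))>\epsilon\big)+\sum_{r=k-l}^{k-1}\PP(\sigma_{r+1}\notin H)\\
&\le\epsilon+\sum_{r=k-l}^{k-1}\EE\,q(Z_r).
\end{align*}
Average over $1\le k\le n$, using the bound $1$ for $k\le l$. Each $r\in\{1,\dots,n\}$ occurs at most $l$ times, so the left-hand side of \eqref{net} is at most
\[\frac ln+\epsilon+l\int q\,d\nu^z_n\le\frac ln+3\epsilon.\]
This gives \eqref{net} for $n\ge l/\epsilon$. The finitely many remaining measures $\nu^z_n$ are carried by countable sets, so \eqref{net} holds for them too after finitely many points are added to $A_\epsilon$.
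\hfill$\Box$

\subsection{Main theorem}

\begin{Theorem}\label{main}
Let $\M$ be a countable, uniformly continuous Markov system on a complete metric space, contractive with rate $0<a<1$ and with $b<\infty$.

(i) Suppose $\M$ has a dominating Markov chain, and Condition \ref{rec} holds for $z\in K$. Then there is $M\in\tilde E(\M)$ with the following property: if $M(T_j)>0$, then there are arbitrarily long paths $(e_1,\dots,e_k)$ with $t(e_k)=j$ and $P_z({}_1[e_1,\dots,e_k]^+)>0$.

(ii) $E(\M)=\Phi(P(\M))\subset\tilde E(\M)$, and $F(\Phi(\mu))=\mu$ for every $\mu\in P(\M)$.

(iii) There are Borel sets $Q_1\subset Q_2\subset\dots\subset\Sigma_G$ such that
\[\sum_{k\ge n}\Phi(\mu)(\Sigma_G\setminus Q_k)\le\frac{a^{n/2}}{1-\sqrt a}\quad\mbox{for all }\mu\in P(\M),\ n\in\N,\]
and, for all $k\in\N$ and all $\sigma,\sigma'\in Q_k$ with $d'(\sigma,\sigma')\le2^{-k}$,
\[d(F(\sigma),F(\sigma'))\le\frac{2b}{(1-\sqrt a)(1-a)}\,d'(\sigma,\sigma')^{\frac{\log\sqrt a}{\log(1/2)}}.\]
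\end{Theorem}
{\it Proof.} (i) Let $z\in K_{j_0}$ and $\hat z:=(j_0,z)$. The set $\{(j,x)\mid j\in N,\ x\in K_j\}$ is preserved by $\hat\M$, which acts on it as a copy of $\M$. Hence the averages $\hat\nu_n:=\frac1n\sum_{k=1}^n(\hat U^*)^k\delta_{\hat z}$ satisfy $\hat\nu_n(\hat K_j)=\alpha^z_n(\{j\})$, and Condition \ref{rec} holds for $\hat\M$ and $\hat z$. By Lemma \ref{sep} (i), Lemma \ref{tight} applies to $\hat\M$. So a subsequence $(\hat\nu_{n_m})$ converges weakly to some $\hat\mu\in P(\hat K)$. If $f$ is bounded and continuous, then so is $\hat Uf$, and
\[\Big|\int(\hat Uf-f)\,d\hat\nu_n\Big|=\frac1n\big|\hat U^{n+1}f(\hat z)-\hat Uf(\hat z)\big|\le\frac2n\sup|f|.\]
Thus $\int\hat Uf\,d\hat\mu=\int f\,d\hat\mu$ for all such $f$, that is, $\hat\mu\in P(\hat\M)$. By Proposition \ref{bij} for $\hat\M$ and Lemma \ref{sep} (ii),
\[M:=\hat\Phi(\hat\mu)\in E(\hat\M)=\tilde E(\M).\]
Since $T_j=\hat F^{-1}(\hat K_j)$ and $\hat K_j$ is open and closed,
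\[M(T_j)=\hat\mu(\hat K_j)=\lim_{m\to\infty}\alpha^z_{n_m}(\{j\}).\]
If this is positive, then ${U^*}^k\delta_z(K_j)>0$ for infinitely many $k$. But ${U^*}^k\delta_z(K_j)$ is the sum of $P_z({}_1[u]^+)$ over the paths $u$ of length $k$ which end at $j$.

(ii) By Proposition \ref{bij}, only the inclusion is left to prove. Let $\Lambda\in E(\M)$. By \eqref{key}, $F\in K_j$ a.e. on $T_j$ for each $j$. Hence $p_e\circ F=(\bar p_e\circ F)1_{T_{i(e)}}$ a.e., and $\Lambda\in\tilde E(\M)$.

(iii) Let $c:=\beta/(1-\sqrt a)$ and
\[Q_k:=\{\sigma\in\Sigma_G\mid d(F(\sigma),Y_l(\sigma))\le c\,a^{l/2}\mbox{ for all }l\ge k\}.\]
By \eqref{key} and Markov's inequality,
\[\Phi(\mu)(\Sigma_G\setminus Q_k)\le\sum_{l\ge k}(1-\sqrt a)\,a^{l/2}=a^{k/2}.\]
(If $b=0$, the left-hand side is zero by \eqref{key}.) Summing over $k\ge n$ gives the first claim. If $\sigma,\sigma'\in Q_k$ and $d'(\sigma,\sigma')=2^{-l}$ with $l\ge k$, then $Y_l(\sigma)=Y_l(\sigma')$. Hence $d(F(\sigma),F(\sigma'))\le2c\,a^{l/2}$, which is the second claim.
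\hfill$\Box$

\begin{Remark}
Theorem \ref{main} contains Theorem 5 of \cite{W}. There, the equality $E(\M)=\Phi(P(\M))$ is only the inclusion $\subset$, and (iii) is stated with $8b$ in place of $2b$ and for $d'(\sigma,\sigma')\le2^{-k-1}$.
\end{Remark}

\section{Examples and applications}

The proof also describes all asymptotic states.

\begin{Corollary}
Suppose $\M$ is contractive and uniformly continuous, has a dominating Markov chain, and $b<\infty$. Then $\hat\Phi$ is a bijection from $P(\hat\M)$ onto $\tilde E(\M)$.
\end{Corollary}
{\it Proof.} Apply Proposition \ref{bij} to $\hat\M$, and use Lemma \ref{sep}.
\hfill$\Box$

The following example shows why the Krylov--Bogolyubov argument has to be run on $\hat K$ and not on $K$.

\begin{Example}\label{ex}
Let $K:=[0,1]$, $K_1:=\{0\}$ and $K_2:=(0,1]$. Take an edge $e$ from $1$ to $2$ with $w_e(0):=1$, and an edge $g$ from $2$ to $2$ with $w_g(x):=x/2$, each with probability one on its vertex set. All assumptions of Theorem \ref{main} hold, with $a=1/2$. The path space consists of the single point $\sigma=(\dots,g,g,g,\dots)$, and $F(\sigma)=0\notin K_2$. By Proposition \ref{bij}, $E(\M)$ and $P(\M)$ are empty. In $\hat K$, the point $0$ has the two copies $(1,0)$ and $(2,0)$, and the second is fixed by $\hat w_g$. The Dirac measure at it is invariant for $\hat\M$ and corresponds to the unique asymptotic state $\delta_\sigma$.
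\end{Example}

\end{document}
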